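# Majorana criticality and pair unbinding in the two-channel $p_x+ip_y$-wave superfluid model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-energy spectrum of the number-conserving two-channel $p_x+ip_y$ model across its quantum phase transition, for any repulsion between molecules, integrable or not. With $L$ pair levels, each low-lying eigenvalue is the sum of the BCS energy, an explicit collective correction and free quasiparticle energies, up to $O(\ln^2L/L)$. This error is far below the critical gap, which is of order $L^{-1/2}$. The third-order singularity emerges from the Casimir energy of a massive Majorana fermion. At the integrable coupling we count the bound pairs exactly and show that the weakest binding energies follow squared zeros of Bessel functions. The number of molecules that unbind in the critical region is of order $\sqrt L$.

---

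Spinless fermions with $p_x+ip_y$ pairing have two superfluid phases, one of them topological [1], and a $p$-wave Feshbach resonance can tune a cold gas between them [2]. In mean-field theory the boundary is the point where a Majorana cone becomes massless [1]. Critical behavior and finite-size scaling at such points have been studied in effective fermion models [3]. That description gives up particle-number conservation, and it is not evident that the neglected fluctuations remain small when the gap closes.

Exactly solvable models offer a test [4,5]. Lerma H., Rombouts, Dukelsky and Ortiz [6] found that the two-channel model is integrable at one value of the molecular repulsion. From the continuum limit of its Richardson equations they obtained a third-order quantum phase transition (QPT), which they associated with the unbinding of one molecule. Later work recovered the extensive energy of the one-channel model from its conserved charges [7]. Formal $1/L$ expansions exist for gapped $s$-wave and Dicke models [8], and Hainzl and Panza recently proved that BCS theory gives the ground-state energy of a reduced $s$-wave model up to $O(1)$ [9]. None of these results resolves the critical spectrum, whose level spacing tends to zero.

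In this Letter we obtain that spectrum with a rigorous error bound, without assuming integrability. The method adapts Bogoliubov theory for mean-field Bose gases [10], with infrared bounds in place of a spectral gap. We then derive the scaling function of the QPT and the size of the exact condensate wave function. Finally, we return to the integrable coupling and determine how the pairs unbind.

We place the fermions on a square torus of side $\ell$. The momenta are $k=2\pi n/\ell$ with $n\in\mathbb Z^2+\vartheta$, $\vartheta\in\{0,\frac12\}^2$ and $0<|k|^2\le2\omega$; the mode $k=0$, which does not pair, is omitted. A level is a pair $\{k,-k\}$, and sums over $k$ run over the $L\simeq\omega\ell^2/4\pi$ levels. The Hamiltonian is

$$H=\sum_k\eta_kn_k+\delta N_b+\frac uLN_b(N_b-1)-g\,(bQ^++b^\dagger Q^-).\tag{1}$$

Here $\eta_k=|k|^2$, $n_k=(c_k^\dagger c_k+c_{-k}^\dagger c_{-k})/2$, $N_b=b^\dagger b$ and $Q^\pm=\sum_k\sqrt{\eta_k}S_k^\pm$, with $S_k^+=(S_k^-)^\dagger=(k_x+ik_y)c_k^\dagger c_{-k}^\dagger/|k|$. We set $g^2=\lambda/L$ and $\delta=2\lambda x$, with $\lambda>0$ and $u\ge0$. The model of Ref. [6] is $u=\lambda$. We fix the atom number $2M$, where $M=N_b+\sum_kn_k=\rho L$.

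Write $\xi_k=\eta_k-2\mu$, $\Delta^2=\lambda\rho_0$, $\epsilon_k=(\xi_k^2+4\Delta^2\eta_k)^{1/2}$, $\cos\theta_k=\xi_k/\epsilon_k$ and $\sin\theta_k=2\Delta\sqrt{\eta_k}/\epsilon_k$. The BCS energy $E_{\rm BCS}$ is the stationary value of

$$F(\mu,\rho_0)=2\mu M+(\delta-2\mu)L\rho_0+u\rho_0(L\rho_0-1)+\tfrac12\sum_k(\xi_k-\epsilon_k),$$

which is concave in $\mu$ and convex in $\rho_0$. The stationarity conditions are

$$M-L\rho_0=\tfrac12\sum_k(1-\cos\theta_k),\qquad \delta-2\mu+u\Big(2\rho_0-\frac1L\Big)=\tau\equiv g^2\sum_k\frac{\eta_k}{\epsilon_k}.\tag{2}$$

We let their solution range over a compact set with $\rho_0>0$. The constants $c,C>0$ are uniform on this set and independent of $L$, which is taken large. Since $c(|k|+|\mu|)\le\epsilon_k\le C(|k|+|\mu|)$,

$$\sum_k\epsilon_k^{-1}\le CL,\qquad\sum_k\epsilon_k^{-2}\le CL\ln L,\qquad\sum_k\epsilon_k^{-4}\le CL^2.\tag{3}$$

The free quasiparticle Hamiltonian is

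$$H_0=\sum_k\big[\xi_kn_k-\tfrac12(\xi_k-\epsilon_k)\big]-\Delta(Q^++Q^-)=\sum_k\epsilon_km_k .$$

The operator $m_k$ equals $0$ on the quasiparticle vacuum of the level, $1$ on its pair excitation, and $\frac12$ on its two singly occupied (blocked) states. The collective correction has the form familiar from the random phase approximation [11]:

$$E_{\rm RPA}=-\frac\tau2+\int_0^\infty\frac{dw}{2\pi}\ln\det[1+\Gamma\chi(w)],\tag{4}$$

$$\chi(w)=\frac1L\sum_k\frac{\epsilon_k\,v_kv_k^T}{\epsilon_k^2+w^2},\quad v_k=\begin{pmatrix}\sin\theta_k\\ \sqrt{\eta_k}\cos\theta_k\end{pmatrix},\quad\Gamma=\begin{pmatrix}u+\tau/4\rho_0&\lambda/2\Delta\\ \lambda/2\Delta&0\end{pmatrix}.$$

Let $\mathcal E_0\le\mathcal E_1\le\cdots$ be the eigenvalues of $H$ at fixed $M$. Let $e_0\le e_1\le\cdots$ be those of $H_0$ at fermion parity $(-1)^{2M}$. Our first aim is to prove the following.

*For each fixed $R>0$ and every $j$ with $e_j\le RL^{-1/2}$,*

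$$\big|\mathcal E_j-E_{\rm BCS}-E_{\rm RPA}-e_j\big|\le C_R\,\frac{\ln^2L}{L}.\tag{5}$$

*For even atom number,*

$$c\,(|\mu|+L^{-1/2})\le\mathcal E_1-\mathcal E_0\le C\,(|\mu|+L^{-1/2}).\tag{6}$$

For even atom number $e_0=0$, so (5) gives the ground-state energy uniformly through the QPT. When $|\mu|\le CL^{-1/2}$, it covers any fixed number of eigenvalues of either parity.

We begin by eliminating the boson through $N_b=M-\sum_kn_k$. Put $n_0=L\rho_0$, $N_+=\max(N_b,0)$, and

$$d=\frac{N_b-n_0}{\sqrt L},\qquad r=\sqrt{N_+}-\sqrt{n_0},\qquad q^\pm=gQ^\pm-\tau\sqrt{n_0}.$$

Note that $|r|\le C|d|$. On the fermionic Fock space of the given parity, define

$$h=H_0+V,\qquad V=\tau r^2+ud^2-q^+r-rq^-.\tag{7}$$

With $\gamma(n)=\frac12\sum_k\big[\xi_k-(\xi_k^2+4g^2n\eta_k)^{1/2}\big]$, this reads

$$h=\sum_k\xi_kn_k-g\big(Q^+\sqrt{N_+}+{\rm h.c.}\big)-\gamma(n_0)+\tau(N_+-n_0)+ud^2 .$$

The sectors $N_b\ge0$ and $N_b<0$ decouple. By (2), $h=H-E_{\rm BCS}$ on the first.

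The function $W(n)=\gamma(n)-\gamma(n_0)+\tau(n-n_0)$ has a double zero at $n_0$, and $W''\ge c/L$ for $0\le n\le CL$. On the unphysical sector $h\ge W(0)\ge cL$. Hence the eigenvalues $h_j$ of order one are exactly $\mathcal E_j-E_{\rm BCS}$.

On the physical sector we use boson coherent states, as Hepp and Lieb did for the Dicke model [12]:

$$\sum_k\xi_kn_k-g(bQ^++b^\dagger Q^-)\ge\int\frac{d^2z}\pi\,\gamma(|z|^2)\,|z\rangle\langle z|\ge\gamma(N_b+1).$$

The last step is Jensen's inequality for the convex function $\gamma$. Thus $h\ge W(N_b+1)-\tau$ there, and in both sectors

$$h\ge cd^2-C.\tag{8}$$

Let $\sigma_k$ map the pair excitation of level $k$ to its vacuum. A rotation of the quasispin gives

$$n_k=\tfrac12(1-\cos\theta_k)+\cos\theta_k\,m_k+\tfrac12\sin\theta_k(\sigma_k+\sigma_k^\dagger),$$

$$S_k^\pm=\tfrac12\sin\theta_k-\sin\theta_k\,m_k+\tfrac12\cos\theta_k(\sigma_k+\sigma_k^\dagger)\pm\tfrac12(\sigma_k^\dagger-\sigma_k).\tag{9}$$

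Therefore $d$ and $q^\pm$ are *collective*: they have the form $X=L^{-1/2}\sum_k(\alpha_k\sigma_k+\alpha_k'\sigma_k^\dagger+\alpha_k''m_k)$ with bounded coefficients. In the norms $\|\phi\|_i=\|(1+H_0)^{i/2}\phi\|$, such operators obey

$$\|X\phi\|_i\le C\|\phi\|_{i+1},\qquad i=0,1,2.\tag{10}$$

For $i=0$, the $\sigma_k$ and $m_k$ terms are bounded by Cauchy–Schwarz and $\sum_k\epsilon_k^{-1}\le CL$. The $\sigma_k^\dagger$ terms then follow from $[\sigma_k,\sigma_k^\dagger]\le1$. The cases $i=1,2$ follow because $X$ changes $H_0$ by a bounded amount.

Equation (10) gives $h\le C(1+H_0)$, so $h_j\le C$ for bounded $j$. It also gives $h\ge\frac12H_0-Cd^2-C$. Combining this with (8),

$$1+H_0\le C(h-h_0+1).\tag{11}$$

Next we show that low-lying eigenvectors contain few quasiparticles. Choose a set of *soft* levels, of bounded cardinality, and call the others *hard*. Let $\epsilon_*$ be the smallest hard $\epsilon_k$, and let $m=\sum_km_k$. We call a unit vector *admissible* if

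$$\|\phi\|_2\le C,\qquad\|d^3\phi\|\le C,\qquad\|(1+m)\phi\|\le C\ln L.\tag{12}$$

Take a normalized eigenvector $\psi$ with bounded eigenvalue $h_j$ and a definite configuration of blocked levels, which $h$ conserves. We claim that $\psi$ is admissible whenever

$$\epsilon_*\ge2(h_j-h_0).\tag{13}$$

The operator $h$ is block tridiagonal in $N_b$, with off-diagonal blocks of norm at most $CL$. Let $\psi_N$ be the component of $\psi$ with $N_b=N$. For real $f(N_b)$, the double-commutator identity gives

$$\langle f\psi,(h-h_j)f\psi\rangle\le CL\sum_N[f(N+1)-f(N)]^2\,\|\psi_N\|\,\|\psi_{N+1}\|.$$

With $f=e^{|d|}$, Eq. (8) yields $\|df\psi\|\le C\|f\psi\|$, and hence $\|e^{|d|}\psi\|\le C$. For $f=d$ and $f=r$ we have $L[f(N+1)-f(N)]^2\le C(1+d^2)$, so (11) yields $\|d\psi\|_1+\|r\psi\|_1\le C$. Since $[d,q^-]=gQ^-/\sqrt L$ is bounded, it follows that $\|V\psi\|\le C$. This proves the first two bounds in (12).

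For the third we use a pull-through identity, a device from the infrared problem of field theory [13]. The weight of $\psi$ on $N_b\le n_0/2+3$ is $O(e^{-c\sqrt L})$. In commutators applied to $\psi$ we may therefore, at exponentially small cost, modify $r$ for $N_b<n_0/2$. We do so in such a way that $|r|\le C|d|$ and the first and second differences of $r$ are $O(L^{-1/2})$ and $O(L^{-3/2})$.

Let $T$ be an even operator of norm one acting on at most two levels. Each $Z\in\{d,r,q^\pm\}$ then satisfies

$$\|Z\|\le C\sqrt L,\qquad\|[Z,T]\|\le CL^{-1/2},\qquad\|[[Z,\sigma_k],\sigma_{k'}]\|\le CL^{-3/2}\quad(k\ne k').$$

Since $V$ is quadratic in these operators,

$$|\langle\phi',[V,T]\phi\rangle|\le CL^{-1/2}\|\phi'\|_1\|\phi\|_1,\qquad\|[[V,\sigma_k],\sigma_{k'}]\|\le C/L.$$

If $[H_0,T]=-\epsilon T$ with $\epsilon\ge\epsilon_*$, then

$$(h-h_j+\epsilon)\,T\psi=[V,T]\psi .$$

By (11) and (13), the operator on the left is at least $c\,\epsilon(1+H_0)$. Take first $T=\sigma_k$ and then $T=\sigma_k\sigma_{k'}$, using

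$$[V,\sigma_k\sigma_{k'}]=[V,\sigma_k]\sigma_{k'}+[V,\sigma_{k'}]\sigma_k-[[V,\sigma_{k'}],\sigma_k].$$

For hard levels this gives

$$\|\sigma_k\psi\|_1\le\frac C{\sqrt L\,\epsilon_k},\qquad\|\sigma_k\sigma_{k'}\psi\|_1\le\frac C{L\,\epsilon_k\epsilon_{k'}}.\tag{14}$$

If two hard levels $k,k'$ are blocked, let $T$ map their state to the vacuum. Then $\|T\psi\|=1$ forces $\epsilon_k+\epsilon_{k'}\le CL^{-1/2}$, so the number of blocked levels is bounded. Summing the squares of (14) with (3) gives $\|m\psi\|\le C\ln L$, which proves the claim.

We now replace the hard pair excitations by oscillators. Embed each hard level isometrically in an oscillator space tensored with a label that records blocking. The vacuum and the pair excitation go to occupations $0$ and $1$, and blocked states to occupation $0$. Let $\Pi$ project on the image. On the enlarged space, $m$ counts the oscillator quanta as well, and

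$$H_0=H_{\rm f}+\sum_{\rm hard}\epsilon_ka_k^\dagger a_k,$$

where $H_{\rm f}$ is the energy of the soft levels and of the blocked hard levels.

For collective $X$, let $\hat X=L^{-1/2}\sum_{\rm hard}(\alpha_ka_k+\alpha_k'a_k^\dagger)$. It also obeys (10). For $\phi=\Pi\phi$,

$$X\phi=\Pi\hat X\phi+L^{-1/2}Y\phi,\qquad\|(1-\Pi)\hat X\phi\|\le CL^{-1/2}\|m^{1/2}\phi\|.\tag{15}$$

Here $Y$ is $\sum_{\rm hard}\alpha_k''m_k$ plus a bounded operator on the soft levels. The inequality holds because violations of the constraint at different levels are orthogonal.

Taylor expansion gives $r=r_1d+r_2L^{-1/2}d^2+O(|d|^3/L)$ with $r_1=1/(2\sqrt{\rho_0})$. The corresponding expansion of $r^2$ has remainder $O(d^4/L)$. On admissible vectors, therefore,

$$\langle V\rangle=\langle V_2\rangle+L^{-1/2}\langle V_3\rangle+O(1/L),\qquad V_2=(\tau r_1^2+u)d^2-r_1(q^+d+dq^-),$$

where $V_3$ is a combination of $d^3$, $q^+d^2$ and $d^2q^-$ with bounded coefficients.

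Define $H_B=\sum_{\rm hard}\epsilon_ka_k^\dagger a_k+\hat V_2$, with $\hat d,\hat q^\pm$ in place of $d,q^\pm$. Write $a_k=\mathsf x_k+i\mathsf p_k$, $\epsilon={\rm diag}(\epsilon_k)$ and $G_{kk'}=v_k^T\Gamma v_{k'}/L$. Equation (9) gives

$$H_B=\mathsf p^T\epsilon\,\mathsf p+\mathsf x^T(\epsilon+G)\mathsf x-\tfrac12{\rm tr}\,\epsilon-\tfrac12\tau+O(1/L),$$

where the last two terms are the number $-r_1[\hat d,\hat q^-]$.

This quadratic Hamiltonian is uniformly stable. With $t_k=\sqrt{\eta_k}\cos\theta_k$ and $\hat r=r_1\hat d$,

$$\mathsf x^T(\epsilon+G)\mathsf x=\sum_{\rm hard}\epsilon_k\Big(\mathsf x_k-\frac{g\hat r\,t_k}{\epsilon_k}\Big)^2+\hat r^2\Big[\tau-g^2\sum_{\rm hard}\frac{t_k^2}{\epsilon_k}\Big]+u\hat d^2 .$$

By the definition of $\tau$, the square bracket is at least $g^2\sum_k\eta_k\sin^2\theta_k/\epsilon_k\ge c$. Together with (3), this implies

$$c\,\epsilon\le\epsilon+G\le C\epsilon,\tag{16}$$

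with constants independent of the soft set.

The normal frequencies $\Omega_i$ are the eigenvalues of $\Omega=(\epsilon^2+\epsilon^{1/2}G\epsilon^{1/2})^{1/2}$. Thus $H_B=E_B+K$, where $K\ge0$ has a unique vacuum $\Psi_B$ and a gap of at least $c\,\epsilon_*$. Since $G$ has rank at most two, (16) gives

$$\det\frac{\Omega^2+w^2}{\epsilon^2+w^2}=\det[1+\Gamma\chi(w)]\ge c,$$

with $\chi$ restricted to the hard levels. We integrate using $\int_0^\infty\ln\frac{a^2+w^2}{b^2+w^2}\,dw=\pi(a-b)$. The function $\chi$ is bounded, and each level contributes $O(1/L)$ to $\int\|\chi\|\,dw$. Hence $E_B=E_{\rm RPA}+O(1/L)$ and $E_{\rm RPA}=O(1)$.

The main point is to control the terms of apparent size $L^{-1/2}$, which is the size of the critical gap. Call $\Xi=\sum(\beta_ka_k+\beta_k'a_k^\dagger)$ *moderate* if $\sum(|\beta_k|^2+|\beta_k'|^2)/\epsilon_k\le C$. Every $\hat X$ is moderate. The commutator of a moderate operator with $Y$ is moderate, and that of two moderate operators is a bounded number.

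Moderateness is a bound on the norm dual to the classical form $\sum\epsilon_k|a_k|^2$. By (16), it is equivalent to the same condition written with the normal modes and the $\Omega_i$. We can therefore split $\Xi=B+B'^\dagger$, where $B$ and $B'$ are moderate and annihilate $\Psi_B$. Cauchy–Schwarz gives

$$\|B\phi\|+\|B'\phi\|\le C\langle K\rangle^{1/2},\qquad|\langle\Xi\rangle|\le C\langle K\rangle^{1/2}.\tag{17}$$

For any operator $O$,

$$\langle\Xi O\rangle=\langle B'\phi,O\phi\rangle+\langle O^\dagger\phi,B\phi\rangle+\langle[B,O]\rangle.$$

Taking $O=Y$ and $O=\hat X_2\hat X_3$, we find for admissible $\phi$

$$|\langle\hat X_1Y\rangle|\le C\langle K\rangle^{1/2}\ln L,\qquad|\langle\hat X_1\hat X_2\hat X_3\rangle|\le C\langle K\rangle^{1/2}.\tag{18}$$

On the other hand, (15) gives

$$\langle X_1X_2\rangle=\langle\hat X_1\hat X_2\rangle+L^{-1/2}\langle\hat X_1Y_2+Y_1\hat X_2\rangle+O(\ln^2L/L),$$

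$$\langle X_1X_2X_3\rangle=\langle\hat X_1\hat X_2\hat X_3\rangle+O(L^{-1/2}\ln L).$$

In the second line, replace the middle factor first, using $\|(1+m)^{1/2}X\phi\|^2\le C\|(1+m)\phi\|\,\|\phi\|_2$. Then replace the outer factors, using $\|(X-\hat X)\phi\|\le CL^{-1/2}\ln L$ and (10).

All errors are thus bounded by $CL^{-1/2}\langle K\rangle^{1/2}\ln L+C\ln^2L/L$. Every admissible vector consequently satisfies

$$\big|\langle h\rangle-E_{\rm RPA}-\langle H_{\rm f}+K\rangle\big|\le\tfrac12\langle K\rangle+C\ln^2L/L.\tag{19}$$

To use (19) as an upper bound we need trial states. Because $(1+\Gamma\chi)^{-1}\Gamma$ is bounded, the resolvent identity gives

$$\Big|(\Omega^2+w^2)^{-1}_{kk'}-\frac{\delta_{kk'}}{\epsilon_k^2+w^2}\Big|\le\frac{C\sqrt{\epsilon_k\epsilon_{k'}}}{L(\epsilon_k^2+w^2)(\epsilon_{k'}^2+w^2)}.$$

Integrating over $w$ with weights $1$ and $w^2$ bounds the entries of $\Omega^{-1}-\epsilon^{-1}$ and $\Omega-\epsilon$. In $\Psi_B$ we have $\langle\mathsf{xx}^T\rangle=\frac14\epsilon^{1/2}\Omega^{-1}\epsilon^{1/2}$ and $\langle\mathsf{pp}^T\rangle=\frac14\epsilon^{-1/2}\Omega\,\epsilon^{-1/2}$. Therefore

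$$|\langle a_k^\dagger a_{k'}\rangle|+|\langle a_ka_{k'}\rangle|\le\frac C{L(\epsilon_k+\epsilon_{k'})}\le\frac C{L\sqrt{\epsilon_k\epsilon_{k'}}}.$$

By Wick's theorem and (3), each moment of the oscillator number in $\Psi_B$ is bounded. With no hard level blocked, $1-\Pi\le\sum_ka_k^{\dagger2}a_k^2$, and the same calculation gives

$$\|(1-\Pi)\Psi_B\|_1^2\le C\sum_k(L\epsilon_k)^{-2}\le C\ln L/L.$$

We also have $K\Psi_B=0$ and $K\le C(1+H_0)$. The normalized product of $\Pi\Psi_B$ with any soft state of the right parity is therefore admissible, and it has $\langle K\rangle\le C\ln L/L$.

We can now apply the min-max principle. Declare soft the levels with $\epsilon_k\le R'L^{-1/2}$, where $R'$ is a large fixed multiple of $R$. The eigenvalues of $H_{\rm f}+K/2$ up to $RL^{-1/2}$ are then exactly the $e_j$, and there are boundedly many of them. The trial states give

$$h_j\le E_{\rm RPA}+e_j+C\ln^2L/L.$$

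The ground state satisfies (13) trivially, so (19) gives $h_0\ge E_{\rm RPA}-C\ln^2L/L$. These two bounds imply (13) for the first $j+1$ eigenvectors, whose span is therefore admissible. On this span,

$$h_j\ge\langle h\rangle\ge E_{\rm RPA}+\langle H_{\rm f}+K/2\rangle-C\ln^2L/L.$$

Some unit vector in the span has $\langle H_{\rm f}+K/2\rangle\ge e_j$. This proves (5).

For the lower bound in (6), take no soft levels. Either $h_1-h_0\ge\epsilon_*/2$, or (13) holds and the same argument gives $h_1-h_0\ge c\,\epsilon_*-C\ln^2L/L$. For the upper bound, make one level of smallest $|k|$ soft, and use its vacuum and its pair excitation as trial states. This proves (6).

We turn to the critical region. At $\mu=0$, the first equation in (2) has a unique solution $\rho_{0c}$, which stays away from zero for every fixed $\rho>0$. The second equation then locates the transition at

$$x_{\rm cr}=\frac12-\rho+\Big(1-\frac u\lambda\Big)\rho_{0c}+\frac u{2\lambda L}.$$

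For $u=\lambda$ this is the value of Ref. [6].

Let $\Delta_c^2=\lambda\rho_{0c}$, and let $\mu'$ be $d\mu/dx$ at $x_{\rm cr}$. Define the scaling variable

$$s=\frac{\ell\,\mu'\,(x-x_{\rm cr})}{2\pi\Delta_c}.$$

*For bounded $s$ and fixed $j$,*

$$\mathcal E_j=p_L(x)+\frac{2\pi\Delta_c}\ell\big[\Phi(s)+\mathsf e_j(s)\big]+O\Big(\frac{\ln^2L}L\Big),\tag{20}$$

$$\Phi(s)=-\frac12\sum_{n\ne0}\Big[\sqrt{|n|^2+s^2}-|n|-\frac{s^2}{2|n|}\Big].$$

*Here $n$ runs over $\mathbb Z^2+\vartheta$, and $p_L$ is a polynomial of degree at most three, independent of $j$. The numbers $\mathsf e_j(s)$ are the sums $\sum_{n\in I}\sqrt{|n|^2+s^2}$, in increasing order, over finite sets $I$ of nonzero $n$ with $|I|\equiv2M\pmod2$.*

To prove this, set $\zeta=(\mu,\rho_0-\rho_{0c})$ and note that $|\partial_\zeta^i\epsilon_k|\le C\epsilon_k^{1-i}$. By (3), the second derivatives of $F$ are $O(L)$ and the third are $O(L\ln L)$. At $\zeta=0$,

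$$F_{\mu\mu}\le0\le F_{\rho_0\rho_0},\qquad F_{\mu\rho_0}\le-2L.$$

The Hessian determinant is thus at most $-4L^2$, and $\mu'=2\lambda LF_{\mu\rho_0}/\det F''$ is positive and of order one. By the inverse function theorem, (2) has a solution $\zeta=\zeta_1+O(\ln L/L)$, where $\zeta_1$ is proportional to $x-x_{\rm cr}$. Stationarity gives $E_{\rm BCS}=F(\zeta_1)+O(\ln^2L/L)$.

The cubic Taylor polynomial of $F$ contributes to $p_L$. For the remainder, write

$$\epsilon_k=2|k|\big[(|k|/2-\mu/|k|)^2+\Delta^2\big]^{1/2}.$$

For $|\zeta|\le C|k|$, its fourth derivatives differ by $O(|k|^{-2})$ from those of $2(\mu^2+\Delta_c^2|k|^2)^{1/2}$. Replacing one by the other costs $|\zeta_1|^4\sum_k|k|^{-2}=O(\ln L/L)$. Removing the momentum cutoff costs $O(1/L)$. What remains is $2\pi\Delta_c\Phi(s)/\ell$.

In (4), each $\zeta$ derivative of a term of $\chi$ costs at most a factor $C/\epsilon_k$. The first derivatives of $E_{\rm RPA}$ are therefore bounded, and the second are $O(\ln L)$. So $E_{\rm RPA}$ is affine in $x$ up to $O(\ln L/L)$. Finally, for bounded $n$,

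$$\frac{\epsilon_k}2=\frac{2\pi\Delta_c}\ell\sqrt{|n|^2+s^2}+O(\ln L/L).$$

Inserting these estimates in (5) proves (20).

Equation (20) is the spectrum of one free Majorana cone of velocity $\Delta_c$, including its Casimir energy. The repulsion $u$ enters the scaling part only through $x_{\rm cr}$ and $\mu'$. For $|s|\to\infty$, comparison with an integral gives $\Phi(s)\simeq\pi|s|^3/3$. This is the term $L|\mu|^3/(3\omega\Delta_c^2)$ that makes the QPT third order.

The same estimates control the indicator proposed in Refs. [5,6], now in the exact ground state. For even atom number, let $\varphi_k=\langle c_{-k}c_k\rangle$ in the representation (7), that is, relative to the phase of the molecules. Take no soft levels. Then (5) and (19) give $\langle K\rangle\le C\ln^2L/L$, and (17) gives by duality $\sum_k\epsilon_k|\langle\sigma_k\rangle|^2\le C\langle K\rangle$. Equations (3) and (14) give $\sum_k\langle m_k\rangle^2\le C$. By (9),

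$$\sum_k\big|\varphi_k-\Delta(k_x+ik_y)/\epsilon_k\big|^2\le C.$$

Define $r_{\rm rms}^2=\int|\nabla\varphi|^2/\int|\varphi|^2$ using nearest-neighbor differences inside the cutoff. For bounded $s$, the BCS function differs from $(k_x+ik_y)/2|k|$ by a term with gradient $O(|k|+\mu^2/|k|^3)$. Both this term and the quantum correction have bounded Dirichlet sums, while $(k_x+ik_y)/2|k|$ contributes $\frac\pi2\ln\ell+O(1)$. The denominator is $\pi\Delta_c^2\ln(1+\omega/2\Delta_c^2)+o(1)$. Hence

$$r_{\rm rms}^2=\frac{[1+o(1)]\,\ln\ell}{2\Delta_c^2\ln(1+\omega/2\Delta_c^2)}.$$

The logarithm found from the BCS wave function in Ref. [6] thus survives quantum fluctuations and is cut off by the system size.

We now return to $u=\lambda$, with integer $M$ and no blocked levels, and put

$$\nu=2L(x_{\rm cr}-x)=L-2M+1-\delta/g^2.$$

We use the following result of Ref. [6]. Suppose that distinct pairons $E_\alpha=-t_\alpha$, different from $0$ and from the $\eta_k$, satisfy

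$$\frac1{g^2}+\sum_k\frac1{\eta_k+t_\alpha}-\sum_{\alpha'\ne\alpha}\frac2{t_\alpha-t_{\alpha'}}=\frac{\nu+1}{t_\alpha}.\tag{21}$$

Then

$$\prod_{\alpha=1}^M\Big(b^\dagger+g\sum_k\frac{\sqrt{\eta_k}\,S_k^+}{\eta_k+t_\alpha}\Big)|0\rangle$$

is an eigenvector of $H$. A pair is called bound when $t_\alpha>0$. Successive collapses of pairons onto the origin were identified in the one-channel model [4,5]. Here we prove an exact count.

*For every $L$ and $M$, the lowest fully paired state has exactly*

$$M-\min\{M,\max(0,\lfloor-\nu\rfloor)\}\tag{22}$$

*bound pairs.*

For $\nu>-1$ we follow Stieltjes [14]. The function

$$-2\sum_{\alpha<\alpha'}\ln|t_\alpha-t_{\alpha'}|+\sum_\alpha\Big[\frac{t_\alpha}{g^2}+\sum_k\ln(\eta_k+t_\alpha)-(\nu+1)\ln t_\alpha\Big]$$

attains a minimum at distinct positive $t_\alpha$, and these solve (21). The eigenvector has positive components, so it is the ground state by the Perron–Frobenius theorem, as argued for a related model in Ref. [15]. The polynomial $P(t)=\prod_\alpha(t-t_\alpha)$ obeys

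$$tP''+[\nu+1-t\,A(t)]P'+\kappa(t)P=0,\tag{23}$$

$$A(t)=\frac1{g^2}+\sum_k\frac1{\eta_k+t},\qquad\kappa(t)=\frac M{g^2}+\sum_k\frac{\eta_k\Lambda_k}{\eta_k+t}.$$

Here $g\sqrt{\eta_k}\Lambda_k$ is the ratio of the coefficients of $b^{\dagger\,M-1}S_k^+|0\rangle$ and $b^{\dagger M}|0\rangle$ in the ground state.

By Perron–Frobenius, this ratio is positive and analytic for all real $\nu$. Expanding (23) at infinity determines the coefficients of $P$ recursively as polynomials in $\nu$ and the $\Lambda_k$. Thus $P$, Eq. (23) and the product form of the ground state continue to all real $\nu$. At the isolated values where a root meets some $-\eta_k$, the product is understood as a limit.

Positive roots of $P$ are simple, because (23) is regular for $t>0$. Their number can therefore change only when $P(0)=0$. The indicial equation then requires $\nu=-p$ with $1\le p\le M$, and the zero has order $p$.

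Near such a value, the Taylor recursion of (23) gives $P(t)=P(0)f_0(t)+t^pf_1(t)$. The polynomials $f_0,f_1$ depend continuously on $\nu$, with $f_0(0)=1$ and $f_1(0)\ne0$. Since $t^pf_1/f_0$ is strictly monotonic for small $t>0$, at most one positive root lies near the origin. On either side of $\nu=-p$, the count thus exceeds its value at $\nu=-p$ by zero or one.

There are no positive roots when $\nu$ is sufficiently negative. Otherwise $P/t^{M+1}$ would have a positive maximum beyond the largest root. At that maximum $tP'/P=M+1$ and $t^2P''/P\le M(M+1)$, so (23) gives

$$0\le(M+1)(M+1+\nu)+\sum_k\eta_k\Lambda_k .$$

The $b^{\dagger M}|0\rangle$ component of the eigenvalue equation gives $\sum_k\eta_k\Lambda_k=M(L-M-\nu)-E/g^2$, where $E$ is the energy of the state. The right side of the inequality is therefore $\nu-E/g^2$ plus a constant. It tends to $-\infty$ with $\nu$, because $E$ is nondecreasing in $\delta$. This is a contradiction.

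The count falls from $M$ to $0$ in at most $M$ unit steps, so it drops by one at each $\nu=-p$. This proves (22).

For the example $L=40$, $M=10$, $x=0.37$ of Ref. [6], $\nu=-8.6$, and (22) gives the two bound pairs reported there. The first pairon reaches zero at $\nu=-1$, rather than at $\nu=0$ as stated in that reference.

Equation (23) also gives the weakest binding energies. Since $\Lambda_k>0$, we have $\kappa_0\equiv\kappa(0)\ge\rho L^2/\lambda$. Put $t=z/\kappa_0$ with $z$ bounded and complex. Because $\eta_k\ge c/L$,

$$A/\kappa_0=O(\ln L/L),\qquad\kappa/\kappa_0=1+O(1/L).$$

Equation (23) therefore tends to $zP_{zz}+(\nu+1)P_z+P=0$. For fixed $\nu\ne-1,-2,\dots$, the normalized solution regular at zero depends continuously on the coefficients. Hence $P/P(0)$ converges locally uniformly to a multiple of $z^{-\nu/2}J_\nu(2\sqrt z)$, as in the Mehler–Heine formula for Laguerre polynomials [14]. By Hurwitz's theorem, the pairons nearest the origin are

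$$E_n=-\frac{j_{\nu,n}^2}{4\kappa_0}\,[1+o(1)]=O(L^{-2}),\tag{24}$$

where $\pm j_{\nu,n}$ are the nonzero zeros of $J_\nu$, complex ones included. At $x_{\rm cr}$ the weakest binding energies approach the ratios $1:5.27:12.95:\cdots$, independently of $\rho$, $\lambda$ and $\omega$.

Equations (20) and (22) involve different scales. One pair unbinds each time $x$ advances by $1/2L$. Such a step changes the low excitation energies by at most $O(\ln^2L/L)$, a vanishing fraction of the gap. The spectrum changes appreciably only when $s$ changes by an amount of order one. Between $s=0$ and $s=1$, the number of pairs that unbind is of order $\sqrt L$.

In conclusion, we have proved that the two-channel model (1) has the low-energy spectrum of a free Majorana cone at its QPT, at fixed atom number and for every molecular repulsion $u\ge0$. Its energies are known up to $O(\ln^2L/L)$, which resolves the critical levels and the rounding of the third-order singularity. At the integrable coupling, deconfinement proceeds through an exactly countable sequence of unbinding events, whose onset is governed by Bessel zeros. These results concern a single molecular mode and a fixed cutoff; molecules with nonzero momentum are not treated.

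---

[1] N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).

[2] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

[3] T. Gulden, M. Janas, Y. Wang, and A. Kamenev, arXiv:1508.03646; F. Yang, S.-J. Jiang, and F. Zhou, arXiv:1905.02696; W. Ji and X. Chen, arXiv:2407.02488.

[4] M. Ibañez, J. Links, G. Sierra, and S.-Y. Zhao, arXiv:0810.0340; C. Dunning *et al.*, arXiv:1001.1591.

[5] S. M. A. Rombouts, J. Dukelsky, and G. Ortiz, arXiv:1008.3406.

[6] S. Lerma H., S. M. A. Rombouts, J. Dukelsky, and G. Ortiz, arXiv:1104.3766.

[7] Y. Shen, P. S. Isaac, and J. Links, arXiv:1807.00428; SciPost Phys. Core **2**, 001 (2020).

[8] R. W. Richardson, J. Math. Phys. **18**, 1802 (1977); W. V. Pogosov, D. S. Shapiro, L. V. Bork, and A. I. Onishchenko, arXiv:1612.01774.

[9] C. Hainzl and R. Panza, arXiv:2609.04060.

[10] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011); M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

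[11] P. W. Anderson, Phys. Rev. **112**, 1900 (1958); K. Hagino and G. F. Bertsch, arXiv:nucl-th/0003016.

[12] K. Hepp and E. H. Lieb, Phys. Rev. A **8**, 2517 (1973).

[13] J. Fröhlich, Ann. Inst. Henri Poincaré A **19**, 1 (1973).

[14] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, Providence, 1975), Secs. 6.7 and 8.1.

[15] C. Dunning, P. S. Isaac, J. Links, and S.-Y. Zhao, arXiv:1102.2485.
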